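\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\IE{{\mathbb E}}
\def\IP{{\mathbb P}}
\def\IZ{{\mathbb Z}}
\def\IR{{\mathbb R}}
\def\IB{{\mathbb B}}
\def\IL{{\mathbb L}}
\def\cB{{\cal B}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cG{{\cal G}}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\cR{{\cal R}}
\def\cT{{\cal T}}
\def\cU{{\cal U}}
\def\ve{\varepsilon}
\def\lr{\leftrightarrow}
\def\Var{{\rm Var}}
\def\capa{{\rm cap}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\title{\large\textbf{THE MEAN-FIELD BOUND AND MACROSCOPIC DROPLETS\\ FOR LEVEL SETS OF THE GAUSSIAN FREE FIELD}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
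\maketitle

\begin{abstract}
We study level-set percolation of the Gaussian free field on $\IZ^d$, $d\ge3$, at distance $\ve$ below the critical level. We prove that the percolation function is at least $\ve^{1+o(1)}$ when $d\ge6$, and at least $\ve^{4/(d-2)+o(1)}$ when $d=3,4,5$. For $d\ge6$ the exponent is the conjectured one, and the mean-field bounds on the exponents of the susceptibility and of the critical cluster size follow. As an application, we consider Sznitman's variational problem for an excess of disconnected points, in its free field version. We show that for $d\ge5$ and a large excess its minimizers sit exactly at the critical level on a macroscopic region. The main tool is a variance inequality for decision trees suited to non-summable correlations.
\end{abstract}

\section{Introduction}

This article concerns the near-critical behavior of a strongly correlated percolation model and its bearing on a large deviation problem. In \cite{Szni21} Sznitman studied the probability that random interlacements disconnect an excessive fraction $\nu$ of the points of a large box. By \cite{Szni21}, \cite{Szni23} and \cite{DGRST}, its exponential rate of decay is given, in the whole supercritical phase, by a variational problem for the Dirichlet energy. These three works leave open whether, for $\nu$ close to $1$, the minimizers reach the critical level on a set of positive volume. Such a set would signal a secluded droplet, a capacitary relative of the Wulff crystal. The answer depends on how fast the percolation function vanishes at the critical level, and what one needs is a lower bound by a power smaller than $2$. We prove such a bound, when $d\ge5$, for the level sets of the Gaussian free field, the companion model discussed in \cite{Szni21} and \cite{Szni23}. When $d\ge6$ we obtain the conjectured exponent. We do not settle the question for random interlacements themselves, nor in dimensions $3$ and $4$.

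\medskip
Let us state the results. We write $\varphi$ for the centered Gaussian field on $\IZ^d$, $d\ge3$, whose covariance is the Green function of the simple random walk. We let $\cC^h$ be the cluster of the origin in $\{\varphi\ge h\}$, and set
\begin{equation}\label{0.1}
\theta(h)=\IP[|\cC^h|=\infty],\qquad h_*=\inf\{h;\ \theta(h)=0\},\qquad \beta_d=\max\Big\{1,\frac4{d-2}\Big\}.
\end{equation}
The critical level $h_*$ is finite, see \cite{BLM}, \cite{RS}. Our main result, Theorem \ref{theo4.1}, is that
\begin{equation}\label{0.2}
\theta(h_*-\ve)\ \ge\ \ve^{\beta_d}\exp\big\{-C\sqrt{\log(2/\ve)}\big\},\quad\mbox{for }0<\ve\le1 .
\end{equation}
For $d\ge6$ one has $\beta_d=1$, and Corollary \ref{cor4.4} then shows that, as $\ve\to0$ and $n\to\infty$,
\begin{equation}\label{0.3}
\IE[|\cC^{h_*+\ve}|]\ge\ve^{-1+o(1)}\qquad\mbox{and}\qquad\IE[|\cC^{h_*}|\wedge n]\ge n^{1/2+o(1)} .
\end{equation}
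In the usual notation for critical exponents, (\ref{0.2}) and (\ref{0.3}) are the three mean-field bounds $\beta\le1$, $\gamma\ge1$, $\delta\ge2$. They hold in all the dimensions where the mean-field values are expected. For $d=5$ the corollary still shows that the susceptibility diverges at $h_*$.

For the application, let $D=[-1,1]^d$ and let $\overline\theta_0$ be the right-continuous modification of $1-\theta$. Given $h<h_*$ and $\nu\in[\overline\theta_0(h),1)$, the free field version of the variational problem, as formulated in the Introduction of \cite{Szni23}, is
\begin{equation}\label{0.4}
\overline J_{h,\nu}=\min\Big\{\frac1{4d}\int_{\IR^d}|\nabla\xi|^2dz;\ \xi\ge0,\ \xi\in D^1(\IR^d),\ \frac1{|D|}\int_D\overline\theta_0(h+\xi)\,dz\ge\nu\Big\}.
\end{equation}
Here $D^1(\IR^d)$ is the space of functions of finite Dirichlet energy that vanish at infinity, see Chapter 8 of \cite{LL}. We show in Theorem \ref{theo4.5} that
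\begin{equation}\label{0.5}
\begin{array}{l}
\mbox{if $d\ge5$ and $D'$ is a compact subset of the interior of $D$, then for $\nu$ close to $1$}\\
\mbox{every minimizer in (\ref{0.4}) satisfies $h+\xi=h_*$ a.e.\ on $D'$.}
\end{array}
\end{equation}

\medskip
For Bernoulli percolation the mean-field bounds are classical, see \cite{AN}, \cite{CC}, \cite{AB}. The variance inequality for decision trees of \cite{OSSS} was used in \cite{DRT} to extend the bound on $\theta$ to dependent models. For the free field, whose correlations decay like $|x|^{2-d}$, the sharpness of the transition was proved in \cite{DGRS}. The work closest to ours is that of Muirhead \cite{Muir}, who applied the inequality of \cite{OSSS} to a multi-scale decomposition of the field and obtained a power-law lower bound on $\theta$. To our knowledge, no exponent below $2$ has appeared in the literature. For the related model on the metric graph, $\theta$ is explicit and vanishes linearly, see \cite{DW}, \cite{DPR}. The same behavior is predicted for the model considered here \cite{CDPR}, where no exact formula is available.

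\medskip
We now outline the proof of (\ref{0.2}). The argument of \cite{OSSS} explores the clusters, resamples each variable after it has been read, and counts the changes in the outcome. It requires that the resampled configuration be independent of the past of the exploration. For the free field this is expensive. The value at one site carries a little information about the field at every scale $r$, and erasing it changes the state of about $r^2$ sites. In Section 2 we give up exact independence. The component of the field at scale $r$ in a box of size $r$ is left untouched until nearly $r^{d-2}$ sites of the box have been read. Only then is it resampled, from its posterior law. The information that survives is so weak that, outside an exceptional set, it changes probabilities by bounded factors. If each site is read with probability $\delta$, scale $r$ now contributes about $r^{-(d-2)/2}\min\{1,\delta r^2\}\le\delta^{1/\beta_d}$. This is the origin of $\beta_d$ and of the dimension $6$.

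The exceptional set restricts this inequality to boxes of moderate size, and we have no bound on the correlation length. We therefore use it only to estimate the influence of one box of size $\ell$, and apply the exact inequality of \cite{OSSS} to the collection of boxes. The resulting cost is governed by the product of two probabilities: that a point is connected to a mesoscopic distance, and that a box is connected to a much larger distance. Section 3 and a pigeonhole argument show that for some moderate $\ell$ this product is not much larger than $\theta$. The exceptional set is then discarded by comparing pivotal boxes with pivotal sites, in the spirit of \cite{DGRS}.

\medskip
The article is arranged as follows. Section 1 introduces the decomposition of the field and three lemmas. Section 2 proves the variance inequality, Theorem \ref{theo2.1}. Section 3 contains two estimates on the merging of large clusters. Section 4 proves (\ref{0.2}), the main step being Proposition \ref{prop4.2}, and then derives (\ref{0.3}) and (\ref{0.5}). Open problems are gathered in Remark \ref{rem4.6}.

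The letters $c,C$ denote positive constants that depend only on $d$, unless stated otherwise, and may vary from line to line. The constants $A,C_1,C_2,\dots$ also depend only on $d$, and keep their values.

\section{Notation, a decomposition of the field and some useful lemmas}

In this section we write the field in terms of independent variables. We then bound the effect of resampling some of them, and derive a form of finite energy with polynomial cost.

We write $B(x,r)=\{y\in\IZ^d;\ |y-x|_\infty\le r\}$ and $S_j=\{x\in\IZ^d;\ |x|_\infty=j\}$. Given a level function ${\bf h}:\IZ^d\to\IR$, most often constant, the site $x$ is \emph{open} if $\varphi_x\ge{\bf h}(x)$ and \emph{closed} otherwise. The symbol $\lr$ stands for connection by a nearest-neighbor path of open sites. We set
\begin{equation}\label{1.1}
\pi(r,R,h)=\IP[B(0,r)\lr B(0,R)^c\mbox{ at level }h],\qquad\pi(R,h)=\pi(0,R,h),
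\end{equation}
where $R=\infty$ means connection to infinity. When $F$ is a monotone function of the states of finitely many sites, its influences are
\begin{equation}\label{1.2}
I_x(F)=\Big|\frac{\partial\,\IE[F]}{\partial{\bf h}(x)}\Big|,\qquad I(F)=\sum_xI_x(F).
\end{equation}
At a constant level $h$ we thus have $I(F)=|\frac d{dh}\IE[F]|$.

\medskip
We use a decomposition of the type found in \cite{DGRS}. Let $Q=(I+P)/2$, with $P$ the transition kernel of the simple random walk. The Green function equals $\frac12\sum_{n\ge0}Q^n$. Moreover $Q=UU^T$, where $U(x,e)=(4d)^{-1/2}1\{x\in e\}$ for sites $x$ and edges $e$. Put $\Gamma_{2k}=Q^k$ and $\Gamma_{2k+1}=Q^kU$. Then we can realize the field as
\begin{equation}\label{1.3}
\varphi_x=2^{-1/2}\sum_{n\ge0}\sum_z\Gamma_n(x,z)\,Z_{n,z},
\end{equation}
with independent standard Gaussian variables $Z_{n,z}$. Here $z$ runs over sites for even $n$ and over edges for odd $n$, and the \emph{position} of the edge $\{y,y+e_i\}$ is $y$. The kernel $\Gamma_n$ is non-negative and vanishes at distance larger than $n$. In particular, the Harris inequality holds for $\varphi$, also conditionally on any set of the $Z_{n,z}$. We write $\varphi^{<m}$ and $\varphi^{\ge m}$ for the parts of (\ref{1.3}) with $n<m$ and $n\ge m$. The classical bound $\Gamma_n(x,z)\le Cn^{-d/2}e^{-c|x-z|^2/n}$, $n\ge1$, gives
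\begin{equation}\label{1.4}
\Var(\varphi_x^{\ge m})\le Cm^{-1/2}.
\end{equation}

A \emph{block} $b$ of scale $j\ge0$ consists of the indices $(n,z)$ with $4^j\le n<4^{j+1}$ and position in a given cube $y+[0,2^j)^d$, $y\in2^j\IZ^d$. We write its contribution to $\varphi_x$ as a scalar product $a_{x,b}\cdot Z_b$, where $Z_b$ is a standard Gaussian vector. Set $\sigma_{x,b}=|a_{x,b}|$ and $s_j=2^{-j(d-2)/2}$. The same classical bound gives $\sigma_{x,b}\le Cs_je^{-c|x-y|^2/4^j}$, so that
\begin{equation}\label{1.5}
\sum_{b\ {\rm of\ scale}\ j}\sigma_{x,b}\le C_1s_j,\qquad\mbox{and}\qquad\sum_x\sigma_{x,b}\le C_1s_j2^{jd}\ \mbox{ for $b$ of scale $j$}.
\end{equation}
The \emph{support} $\{x;\ \sigma_{x,b}>0\}$ of $b$ contains its cube and has diameter at most $3\cdot4^{j+1}$.

To control the large scales we define, for integers $k,m\ge2$,
\begin{equation}\label{1.6}
\cR(x,k)=\Big\{\max_{B(x,k^3)}|\varphi^{\ge k}-\varphi^{\ge2k}|>k^{-1/8}\Big\},\qquad\cB(x,m)=\bigcup_{i\ge0}\cR(x,2^im).
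\end{equation}
The event $\cR(x,k)$ is determined by variables with position in $B(x,2k^3)$ that do not affect the field outside this box. By (\ref{1.4}),
\begin{equation}\label{1.7}
\begin{array}{l}
\IP[\cR(x,k)]\le Ce^{-k^{1/5}},\qquad\IP[\cB(x,m)]\le Ce^{-m^{1/5}},\quad\mbox{and}\\[1ex]
\mbox{outside $\cB(x,m)$ one has $|\varphi^{\ge m}|\le13\,m^{-1/8}$ on $B(x,m^3)$.}
\end{array}
\end{equation}

The first lemma rests on the rotation argument of Maurey and Pisier \cite{Pis}. It holds, with the same proof, for any non-degenerate Gaussian vector in place of $\varphi$.

\begin{lemma}\label{lem1.1}
Let $F$ be a monotone function of the states of finitely many sites. Assume that $\varphi=\chi+\psi$ with $\chi$ centered Gaussian and independent of $\psi$, and let $\chi'$ be an independent copy of $\chi$. Then
\begin{equation}\label{1.8}
\IE\,|F(\chi+\psi)-F(\chi'+\psi)|\le2\sum_x\Var(\chi_x)^{1/2}I_x(F).
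\end{equation}
\end{lemma}

\begin{proof}
View $F$ as a function of the field, and let $F_\eta$ be its convolution with the centered Gaussian density of covariance $\eta I$. It is smooth and monotone. Put $\chi_t=\chi\cos t+\chi'\sin t$. Then $\chi_t$ and $\frac d{dt}\chi_t$ are independent copies of $\chi$. Integrating over $t\in[0,\pi/2]$, we get
\[
\IE\,|F_\eta(\chi+\psi)-F_\eta(\chi'+\psi)|\le\frac\pi2\sum_x\IE|\chi_x|\;\big|\IE[\partial_xF_\eta(\varphi)]\big| .
\]
As $\eta\to0$, $F_\eta(\varphi)\to F(\varphi)$ a.s. The last factor tends to $I_x(F)$, because $v\mapsto\IE[F(\varphi+v)]$ has a bounded continuous gradient.
\end{proof}

The next lemma compares the effect of a local surgery with the influences of single sites.

\begin{lemma}\label{lem1.2}
Fix a level function, an integer $\ell\ge C$ and $m=\ell^{8d+16}$. Let $E$ be an event determined by the states in $B(x,\ell)$, with $\IP[E]\ge1/\ell$. Let $F,F'$ be increasing functions of the states of finitely many sites that agree on $E$. Assume that $E$ is increasing and $F\le F'$, or that $E$ is decreasing and $F'\le F$. Then
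\begin{equation}\label{1.9}
\IE\big[|F-F'|;\ \cB(x,m)^c\big]\le C\ell\sum_{y\in B(x,3m)}I_y(F).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cG$ be generated by all the $Z_{n,z}$ except those with $n<m$ and position in $B(x,2m)$. Then $\cB(x,m)\in\cG$, and the restriction of $\varphi^{<m}$ to $B(x,\ell)$ is independent of $\cG$. Let $p$ be the probability of $E$ for the field $\varphi^{<m}$. Each $\varphi_y^{<m}$ has density at most $1$. So by (\ref{1.7}), outside $\cB(x,m)$ we have $|\IP[E|\cG]-p|\le C\ell^dm^{-1/8}=C\ell^{-2}$. Averaging gives $|\IP[E]-p|\le C\ell^{-2}$. Hence $\IP[E|\cG]\ge1/(2\ell)$ outside $\cB(x,m)$.

In the first case, the Harris inequality gives $\IP[E|\cG]\,\IE[F'|\cG]\le\IE[F'1_E|\cG]=\IE[F1_E|\cG]$. In the second case the inequality is reversed. In both cases
\[
\IP[E|\cG]\ \IE\big[|F-F'|\,\big|\,\cG\big]\le\IE\big[\,|F-\IE[F|\cG]|\,\big|\,\cG\big].
\]
We take expectations and apply Lemma \ref{lem1.1}, with $\chi$ the contribution of the variables left out of $\cG$. It vanishes outside $B(x,3m)$ and has bounded variance.
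\end{proof}

The increasing events to which we apply Lemma \ref{lem1.2} come from a standard reflection argument, see \cite{Cerf}, \cite{DGRS}.

\begin{lemma}\label{lem1.3}
If $\ell\ge2$ is an integer and $\theta(h)\ge1/\ell$, then for any level function ${\bf h}\le h$,
\begin{equation}\label{1.10}
\IP[u\lr v\mbox{ in }B(x,6\ell)]\ge\ell^{-C},\quad\mbox{for all }u,v\in B(x,3\ell).
\end{equation}
\end{lemma}

\begin{proof}
We can assume ${\bf h}=h$. For $1\le s\le3\ell$, by symmetry and a union bound, some $z$ with $z_1=s$ is connected to $0$ in $B(0,s)$ with probability at least $\theta(h)(2s+1)^{-d}$. Reflect in the hyperplane $\{z_1=s\}$ and use the Harris inequality. Then $0\lr2se_1$ in $B(0,s)\cup B(2se_1,s)$ with probability at least $\ell^{-C}$. Two given neighbors are both open with probability at least $\theta(h)^2$. One goes from $u$ to $v$ with at most $2d$ moves of these two kinds, in the coordinate directions, and the Harris inequality concludes the proof.
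\end{proof}

\section{Partial forgetting: a variance inequality for the free field}

This section is devoted to Theorem \ref{theo2.1}, from which the exponent $\beta_d$ stems. We will apply it conditionally on part of the variables in (\ref{1.3}), and state it accordingly.

Let $J\ge1$ and $m=4^J$. Let $\Lambda\subset\IZ^d$ be finite, let $\IB$ be a finite set of blocks of scales smaller than $J$, and let $\psi:\Lambda\to\IR$ be deterministic. In this section, states and influences refer to the field
\begin{equation}\label{2.1}
\widetilde\varphi_x=\psi_x+2^{-1/2}Z_{0,x}+\sum_{b\in\IB}a_{x,b}\cdot Z_b,\quad x\in\Lambda .
\end{equation}
Let $f$ be an increasing $\{0,1\}$-valued function of the states. An \emph{exploration} for $f$ reads the states of distinct sites one at a time. The next site and the decision to stop are functions of the states already read, and these states determine $f$ when the exploration stops. We set
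\begin{equation}\label{2.2}
\delta_x=\IP[x\mbox{ is read}],\qquad\overline\delta_x=\max\{\delta_y;\ y\in\Lambda\cap B(x,3m)\}.
\end{equation}

\begin{theorem}\label{theo2.1}
For any exploration for $f$ and any $L\ge2$,
\begin{equation}\label{2.3}
\Var(f)\le CL^2J^2\sum_{x\in\Lambda}\overline\delta_x^{\,1/\beta_d}I_x(f)+C|\Lambda|\,(|\IB|+1)\,e^{-L}.
\end{equation}
\end{theorem}

\noindent{\it Proof of Theorem \ref{theo2.1}:} We first share the white noise $Z_{0,x}$ among the blocks. For $b\in\IB$ of scale $j$ put
\[
v_{x,b}=\frac{\sigma_{x,b}}{2C_1Js_j},\qquad\alpha_{x,b}=\frac{a_{x,b}}{\sqrt{v_{x,b}}}\ \ (0\mbox{ if }\sigma_{x,b}=0),\qquad t_{x,b}=|\alpha_{x,b}|^2=2C_1Js_j\sigma_{x,b}.
\]
By (\ref{1.5}), $\sum_bv_{x,b}\le\frac12$ and
\begin{equation}\label{2.4}
\sum_xt_{x,b}\le CJ4^j .
\end{equation}
We add to $\IB$ one fictitious block, with $\alpha_{x,b}=0$ and with $v_{x,b}$ chosen so that $\sum_bv_{x,b}=\frac12$. With independent standard Gaussian variables $\zeta=(\zeta_{x,b})$, we can realize the field as
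\begin{equation}\label{2.5}
\widetilde\varphi_x=\psi_x+\sum_b\sqrt{v_{x,b}}\;Y_{x,b},\qquad Y_{x,b}=\alpha_{x,b}\cdot Z_b+\zeta_{x,b}.
\end{equation}
We view $f$ as a function of $(Z,\zeta)$, where $Z=(Z_b)$. We write $\mu$ for the standard Gaussian measure in any dimension, and set $\kappa=1/(4L^2)$.

\medskip
We now run the exploration with two kinds of steps, and keep a \emph{record}. When the site $x$ is \emph{read}, we record $(Y_{x,b})_b$. Just before this we \emph{renew}, one by one in a fixed order, each block $b$ not yet renewed for which
\[
t_{x,b}+\sum_{y\ {\rm already\ read}}t_{y,b}>\kappa .
\]
When $b$ is renewed, we record $Z_b$. Let $\cT_i$ be the record after $i$ steps. It determines what the next step is. We let the process stay idle once it has stopped, which happens within $N=|\Lambda|+|\IB|$ steps.

Given a record, let $\Lambda_b$ be the set of sites read while $b$ had not been renewed, so that
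\begin{equation}\label{2.6}
\sum_{y\in\Lambda_b}|\alpha_{y,b}|^2\le\kappa .
\end{equation}
We introduce a function $\cL_b$ and a probability measure $\mu_b$, both depending on the record:
\begin{equation}\label{2.7}
\cL_b(w)=\exp\sum_{y\in\Lambda_b}\Big(Y_{y,b}\,\alpha_{y,b}\cdot w-\tfrac12(\alpha_{y,b}\cdot w)^2\Big),\qquad\mu_b(dw)=\frac{\cL_b(w)\,\mu(dw)}{\int\cL_b\,d\mu}.
\end{equation}

Alongside, we construct configurations $(Z^i,\zeta^i)$, $0\le i\le N$, starting from $(Z,\zeta)$. When $x$ is read, $(\zeta_{x,b})_b$ is replaced by fresh standard Gaussian variables. When $b$ is renewed, $Z_b$ is replaced by a fresh sample from $\mu_b$. The exploration itself always uses the original variables.

To describe the law of these configurations we define, for each $z=(z_b)$, a law $P_z$ on records, in which the steps are chosen by the same rule. At the renewal of $b$ one records a sample $w_b$ from $\mu_b$. When $x$ is read, one records independent Gaussian variables $Y_{x,b}$ of variance $1$. Their mean is $\alpha_{x,b}\cdot z_b$ if $b$ has not been renewed, and $\alpha_{x,b}\cdot w_b$ otherwise. Thus,
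\begin{equation}\label{2.8}
\mbox{the density of $\cT_i$ under $P_z$ equals $\prod_b\cL_b(z_b)$ times a factor that does not depend on $z$.}
\end{equation}

\begin{lemma}\label{lem2.2}
For $0\le i\le N$, the triple $(Z^i,\cT_i,\zeta^i)$ has law $\mu(dz)\,P_z(d\cT_i)\,\mu(d\zeta)$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being clear. Suppose that the next step reads $x$. Then $\zeta_{x,b}=\zeta^i_{x,b}$. Further, $Z_b$ equals $Z_b^i$ if $b$ has not been renewed, and equals its recorded value otherwise. So, given $(Z^i,\cT_i)$, the new entry has the law prescribed by $P_{Z^i}$. Since $(\zeta_{x,b})_b$ is then refreshed, $\zeta^{i+1}$ has law $\mu$ and is independent of $(Z^{i+1},\cT_{i+1})$.

Suppose that the next step renews $b$. By the induction hypothesis and (\ref{2.8}), the law of $Z_b^i=Z_b$ given $\cT_i$, $\zeta^i$ and $(Z^i_{b'})_{b'\ne b}$ is $\mu_b$. So, under this conditioning, the recorded value $Z_b^i$ and the new value $Z_b^{i+1}$ are two independent samples from $\mu_b$. We obtain the same law if we keep $Z^i_b$ in the configuration and record the fresh sample instead. This is the rule defining $P_z$.
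\end{proof}

In particular, the actual record has law $\int P_z\,\mu(dz)$. The next lemma says that it is nearly independent of $z$, even for events of small probability.

\begin{lemma}\label{lem2.3}
For any event $E$ depending on $\cT_N$ and any measurable $G$ with values in $[0,1]$,
\begin{equation}\label{2.9}
\frac1{16}\,\IP[E]\int G\,d\mu-4e^{-L}\ \le\ \int P_z[E]\,G(z)\,\mu(dz)\ \le\ 8\,\IP[E]\int G\,d\mu+6e^{-L}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u(z)=P_z[E]$ and $|z'-z|^2\le2L$. By (\ref{2.8}), there is a function $M$ of the record such that, for every real $t$, the density of $P_{z+t(z'-z)}$ with respect to $P_z$ is $e^{tM-t^2V/2}$. Here, by (\ref{2.6}),
\[
V=\sum_b\sum_{y\in\Lambda_b}\big(\alpha_{y,b}\cdot(z_b'-z_b)\big)^2\le\kappa|z'-z|^2\le\frac1{2L}.
\]
Taking $t=L$, we see that $dP_{z'}/dP_z$ has $L$-th moment at most $e^{L/4}$ under $P_z$. H\"older's inequality yields
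\begin{equation}\label{2.10}
u(z')\le e^{1/4}\,u(z)^{1-1/L}\le4\big(u(z)+e^{-L}\big).
\end{equation}
Let $\overline u$ be a median of $u$ under $\mu$. By the Gaussian isoperimetric inequality, see \cite{Led}, every $z$ outside a set of measure $2e^{-L}$ is within distance $\sqrt{2L}$ of both $\{u\le\overline u\}$ and $\{u\ge\overline u\}$. For such $z$, (\ref{2.10}) gives
\[
\tfrac14\overline u-e^{-L}\le u(z)\le4(\overline u+e^{-L}).
\]
As $\int u\,d\mu=\IP[E]$, it follows that $\frac12\overline u\le\IP[E]\le4\overline u+6e^{-L}$. These bounds imply (\ref{2.9}).
\end{proof}

We return to the proof of the theorem, and write $f_i=f(Z^i,\zeta^i)$. The event $\{f_0=1\}$ depends on $\cT_N$. By Lemmas \ref{lem2.2} and \ref{lem2.3}, with $G(z)=\IP[f(z,\zeta)=0]$,
\begin{equation}\label{2.11}
\frac1{16}\Var(f)-4e^{-L}\le\IP[f_0=1,f_N=0]\le\sum_{i<N}\IP[f_i\ne f_{i+1}].
\end{equation}
We sort the terms on the right according to the nature of the step.

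For the steps that read $x$, let $G_x(z)$ be the probability that refreshing $(\zeta_{x,b})_b$ changes $f(z,\zeta)$. By Lemmas \ref{lem2.2}, \ref{lem2.3} and \ref{lem1.1}, these steps contribute in total
\begin{equation}\label{2.12}
\int P_z[x\mbox{ is read}]\,G_x(z)\,\mu(dz)\le16\,\delta_xI_x(f)+6e^{-L}.
\end{equation}

For the steps that renew $b$, let $E_b$ be the event that $b$ is renewed. We first show that
\begin{equation}\label{2.13}
\IP\Big[E_b,\ \frac{d\mu_b}{d\mu}(Z_b)>e^2\Big]\le(|\Lambda|+1)\,e^{-L}.
\end{equation}
By Jensen's inequality and (\ref{2.6}), $\int\cL_b\,d\mu\ge e^{-\kappa/2}$. Next, $\log\cL_b(Z_b)=M_b+V_b/2$, where
\[
M_b=\sum_{y\in\Lambda_b}\zeta_{y,b}\,\alpha_{y,b}\cdot Z_b,\qquad V_b=\sum_{y\in\Lambda_b}(\alpha_{y,b}\cdot Z_b)^2 .
\]
Outside an event of probability at most $|\Lambda|e^{-L}$, we have $(\alpha_{y,b}\cdot Z_b)^2\le2L|\alpha_{y,b}|^2$ for all $y\in\Lambda$, and then $V_b\le1/(2L)$. The variable $\exp\{2LM_b-2L^2V_b\}$ has mean $1$, because the noise at a newly read site is independent of $Z$ and of the past. Hence $\IP[M_b\ge1,V_b\le1/(2L)]\le e^{-L}$. Since $1+1/(4L)+\kappa/2\le2$, this proves (\ref{2.13}).

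Let $G_b(z,w)$ be the probability that replacing $z_b$ by $w$ changes $f(z,\zeta)$. By Lemma \ref{lem2.2}, the steps that renew $b$ contribute
\[
\int\mu(dz)\int_{E_b}P_z(d\cT_N)\int\mu_b(dw)\,G_b(z,w).
\]
The part of this integral where $d\mu_b/d\mu>e^2$ is at most the left side of (\ref{2.13}), since the recorded value $Z_b$ has conditional law $\mu_b$. On the other part we bound $\mu_b$ by $e^2\mu$, and use Lemmas \ref{lem2.3} and \ref{lem1.1}. So the contribution is at most
\begin{equation}\label{2.14}
C\,\IP[E_b]\sum_x\sigma_{x,b}I_x(f)+C|\Lambda|e^{-L}.
\end{equation}

It remains to sum over $b$. On $E_b$ one has $\sum_{y\ {\rm read}}t_{y,b}>\kappa$. If $b$ has scale $j$ and $\sigma_{x,b}>0$, its support lies in $B(x,3m)$. By Markov's inequality and (\ref{2.4}), we then have $\IP[E_b]\le CL^2J\min\{1,4^j\overline\delta_x\}$. Since $s_j4^{j/\beta_d}\le1$, (\ref{1.5}) gives
\begin{equation}\label{2.15}
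\sum_b\IP[E_b]\,\sigma_{x,b}\le CL^2J\sum_{j<J}s_j(4^j\overline\delta_x)^{1/\beta_d}\le CL^2J^2\,\overline\delta_x^{\,1/\beta_d}.
\end{equation}
Inserting (\ref{2.12}), (\ref{2.14}) and (\ref{2.15}) in (\ref{2.11}), we obtain (\ref{2.3}). \hfill$\square$

\section{On the merging of large clusters}

This section provides the two estimates that allow us to reach arbitrarily large scales. Proposition \ref{prop3.1} is a form of quasi-multiplicativity for $\pi$. Proposition \ref{prop3.2} shows that a disconnection keeps a polynomial probability as long as $\pi(\cdot,h)$ has not come close to its limit. Throughout the section we assume that
\begin{equation}\label{3.1}
0<\rho\le c,\qquad\theta(h)\ge\rho^2,\qquad\ell\ge\rho^{-2}\mbox{ is an integer},\qquad R=\ell^A,
\end{equation}
where $c$ is small and the integer $A$ is chosen below.

Let $\Lambda=B(0,R)$. A \emph{boundary cluster} is a connected component of the open sites of $\Lambda$ that meets $S_R$. Let $\cN$ be the number of boundary clusters plus the number of closed sites in $S_R$. It is a decreasing function of the states, bounded by $CR^{d-1}$. For $x\in B(0,3R/4)$, let $T_x$ be the event that two distinct boundary clusters meet $B(x,3\ell)$. We claim that for any level function ${\bf h}\le h$,
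\begin{equation}\label{3.2}
\IP[T_x]\le\ell^{C_2}\sum_{y\in B(x,\ell^{C_2})}I_y(\cN)+e^{-\ell},
\end{equation}
with $C_2$ independent of $A\ge2$. Indeed, for $u,v\in B(x,3\ell)$ define $\cN^{u,v}$ like $\cN$, after adding an edge between $u$ and $v$. This function is decreasing, is at most $\cN$, and equals $\cN$ on the event in (\ref{1.10}). On $T_x$ one has $\cN-\cN^{u,v}\ge1$ for some $u,v$. We apply Lemma \ref{lem1.2} to $F=-\cN$ and $F'=-\cN^{u,v}$, with a power of $\ell$ in place of $\ell$. Summing over $u,v$ and using (\ref{1.7}) gives (\ref{3.2}). We now fix an integer $A\ge4(d+1)(C_2+10)$.

Bounding two-arm probabilities by counting clusters goes back to \cite{AKN}, see also \cite{Cerf}. Here an average over the level replaces the fluctuation estimate used there.

\begin{proposition}\label{prop3.1}
Under (\ref{3.1}), for any $R'\in[3\ell,\infty]$,
\begin{equation}\label{3.3}
\pi(3\ell,R',h)\;\pi(2R,h)\le\pi(R',h-\rho)+\rho .
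\end{equation}
\end{proposition}

\begin{proof}
We can assume $R'\ge2R$. Let $T$ be the event that two distinct open clusters of $\IZ^d$ each meet both $B(0,3\ell)$ and $B(0,2R)^c$. For $x\in B(0,R/2)$, its translate by $x$ is contained in $T_x$. Summing (\ref{3.2}) over these $x$, we find that at any constant level $s\le h$,
\[
\IP[T]\le C\ell^{(d+1)C_2}R^{-d}\,I(\cN)+e^{-\ell}.
\]
The integral of $I(\cN)$ over $s\in[h-\rho,h]$ is at most $CR^{d-1}$. So for some $s$ in this interval, $\IP[T]\le C\ell^{(d+1)C_2}/(\rho R)+e^{-\ell}\le\rho$. At that level, by the Harris inequality, the events $\{0\lr B(0,2R)^c\}$ and $\{B(0,3\ell)\lr B(0,R')^c\}$ occur together with probability at least the left side of (\ref{3.3}). When they do and $T$ fails, $0\lr B(0,R')^c$.
\end{proof}

\begin{proposition}\label{prop3.2}
Assume (\ref{3.1}) and $\pi(\ell,2R,h)\ge1-R^{-3d}$. Then
\begin{equation}\label{3.4}
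\pi(2R^{2A},h)\le2\,\theta(h-2\rho)+2\rho .
\end{equation}
\end{proposition}

\begin{proof}
Put $\tau=\rho/10$. We first show that, with probability at least $1-C/R$,
\begin{equation}\label{3.5}
\begin{array}{l}
\mbox{all paths in $\Lambda$ from $B(0,R/2)$ to $S_R$ that are open at level $h-4\tau$}\\
\mbox{are connected to each other in $\Lambda$ at level $h-5\tau$.}
\end{array}
\end{equation}
As in \cite{BT} and \cite{DGRS}, we sprinkle in shrinking boxes. Let $M=2d+2$, $w=\lfloor R/(16M)\rfloor$ and $R_i=\lfloor3R/4\rfloor-3iw$, so that $R_M\ge R/2$. Let $X_i=(k-1)_+$, where $k$ is the number of boundary clusters that meet $B(0,R_i)$. We construct level functions
\[
{\bf h}_0=h-4\tau,\qquad{\bf h}_{i+1}={\bf h}_i-t_i1_{B(0,R_i-1)},\quad\mbox{with }t_i\in[0,\tau/M],
\]
and write $x_i$ for the mean of $X_i$ at level ${\bf h}_i$. Opening sites of $B(0,R_i-1)$ lowers $\cN$ by at most $X_i$. By the mean value theorem, we can therefore choose $t_i$ so that, at level ${\bf h}_{i+1}$,
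\begin{equation}\label{3.6}
\sum_{y\in B(0,R_i-1)}I_y(\cN)\le Mx_i/\tau .
\end{equation}

By assumption, outside an event of probability at most $CR^{-2d}$, every box $B(x,\ell)$ with $x\in B(0,3R/4)$ meets a boundary cluster at level ${\bf h}_{i+1}$. Suppose that this holds and that $X_{i+1}\ge1$. Take a boundary cluster $\cC$ meeting $B(0,R_{i+1})$, and $j\in(R_{i+1},R_{i+1}+w]$. There is a nearest-neighbor path in $S_j$ from $\cC$ to another boundary cluster. If $x$ is its last point such that $B(x,\ell)$ meets $\cC$, then $B(x,3\ell)$ meets both $\cC$ and another boundary cluster. A given $x$ arises from at most $C\ell^d$ clusters, and so
\[
wX_{i+1}\le C\ell^d\sum_{x\in B(0,R_{i+1}+w)}1_{T_x}.
\]
Together with (\ref{3.2}), (\ref{3.6}) and the choice of $A$, this yields $x_{i+1}\le R^{-1/2}x_i+R^{-1}$. Since $x_0\le CR^{d-1}$, we get $x_M\le C/R$. When $X_M=0$ at level ${\bf h}_M$, (\ref{3.5}) holds. This proves the claim.

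\medskip
We now deduce that
\begin{equation}\label{3.7}
\pi(3R^2,\infty,h-\rho)\ge\tfrac12 .
\end{equation}
For a field $\psi$, let $\cU_x(\psi;a,a',a'')$ be the event that the following two properties hold. First, $B(x,\ell)$ is connected to $B(x,2R)^c$ in $\{\psi\ge a\}$. Second, all paths in $\{\psi\ge a'\}\cap B(x,R)$ from $B(x,R/2)$ to $x+S_R$ are connected in $\{\psi\ge a''\}\cap B(x,R)$. We call a site $x$ of the planar lattice $\IL=\lfloor R/8\rfloor\IZ^2\times\{0\}^{d-2}$ \emph{good} on the event
\[
\cU_x(\varphi^{<R};h-\tau,h-3\tau,h-6\tau)\setminus\cB(x,R),
\]
and \emph{bad} otherwise. Since $13R^{-1/8}\le\tau$, this event contains $\cU_x(\varphi;h,h-4\tau,h-5\tau)\setminus\cB(x,R)$ and is contained in $\cU_x(\varphi;h-2\tau,h-2\tau,h-7\tau)$. So a site is bad with probability at most $C/R$. Moreover, an infinite path of good sites starting at $x$ connects $B(x,\ell)$ to infinity at level $h-\rho$.

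We control the bad sites by a recursion in the manner of \cite{Gou}. Let $p(s)$ be the probability that a $*$-path of bad sites goes from $B(0,s)$ to $B(0,2s)^c$. Then $p(100R)\le C/R$, and
\begin{equation}\label{3.8}
p(10s)\le Cp(s)^2+1/s,\quad\mbox{for }s\ge100R.
\end{equation}
Indeed, by (\ref{1.7}), outside an event of probability at most $1/s$ no event $\cR(x,k)$ with $x\in\IL\cap B(0,30s)$ and $2k^3>s/2$ occurs. Every bad site $x$ in $B(0,30s)$ is then bad because of the variables with position in $B(x,s/2)$. A crossing at scale $10s$ contains crossings at scale $s$ around two points of $\IL$ at mutual distance at least $6s$, taken from a set of bounded cardinality. Two such crossings, by sites that are bad for these short-range reasons, are independent. This gives (\ref{3.8}).

By induction, $p(s)\le C/s$ for $s=10^iR$, $i\ge2$. Summing over $i$, we see that a bad $*$-circuit surrounds $\IL\cap B(0,R^2/2)$ with probability at most $C/R$. Planar duality then gives (\ref{3.7}).

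Finally, (\ref{3.4}) follows from (\ref{3.7}) and Proposition \ref{prop3.1}, applied with $R^2$, $h-\rho$, $\infty$ in place of $\ell$, $h$, $R'$.
\end{proof}

\section{The near-critical lower bound}

We now prove the main result, and then turn to its applications.

\begin{theorem}\label{theo4.1}
For $d\ge3$ and $0<\ve\le1$,
\begin{equation}\label{4.1}
\theta(h_*-\ve)\ge\ve^{\beta_d}\exp\big\{-C\sqrt{\log(2/\ve)}\big\}.
\end{equation}
\end{theorem}

The main step shows that once $\theta$ is small, a slight increase of the level makes it much smaller.

\begin{proposition}\label{prop4.2}
There is a constant $C_3$ such that, with $\Delta(\rho)=\rho^{1/\beta_d}\exp\{C_3\sqrt{\log(1/\rho)}\}$,
\begin{equation}\label{4.2}
\theta(h)\le\rho\quad\mbox{implies}\quad\theta\big(h+\Delta(\rho)\big)\le\rho^2,\qquad\mbox{for all $h\in\IR$ and $0<\rho\le c$.}
\end{equation}
\end{proposition}

\noindent{\it Proof of Proposition \ref{prop4.2}:} Write $\Delta=\Delta(\rho)$. Assume that $\theta(h)\le\rho$ and, for a contradiction, that $\theta(h+\Delta)>\rho^2$. The constants below do not depend on $C_3$, which is chosen at the end, and $\rho$ is small. We set
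\[
K=\big\lceil\sqrt{\log(1/\rho)}\,\big\rceil,\qquad r_0=\lceil\rho^{-20}\rceil,\qquad r_{k+1}=r_k^{3A},\qquad h_k=h+(k+2)\rho .
\]
Then $\log r_K\le e^{CK}$, and $h_K\le h+\Delta/2$.

\medskip
We begin with the choice of scales. Let $\ell_*$ be the smallest integer $\ell\ge r_K$ such that $\pi(2\ell^{2A^2},h_0)\le4\rho$. It exists since $\theta(h_0)\le\rho$, but we have no bound on its size. Put $R_*=2\ell_*^{2A^2}$ and $n=R_*^2$. By Proposition \ref{prop3.2} and monotonicity,
\begin{equation}\label{4.3}
1-\pi(\ell,2\ell^A,s)\ge\ell^{-3dA},\quad\mbox{for all integers }\ell\in[r_K,\ell_*)\mbox{ and all }s\ge h_0 .
\end{equation}
The numbers $p_k=\pi(r_k,h_k)+\rho$ lie in $[\rho,2]$. So there is $k<K$ with
\[
p_k\le(2/\rho)^{1/K}p_{k+1}\le e^{CK}p_{k+1}.
\]
We fix such a $k$ and write
\[
r=r_k,\qquad p=p_k,\qquad h'=h_{k+1},\qquad q=\pi(3r^2,R_*,h')+\rho .
\]
Proposition \ref{prop3.1}, applied at level $h'$ with $\ell=r^2$ and $R'=R_*$, gives $\pi(3r^2,R_*,h')\,\pi(r_{k+1},h')\le5\rho$. Hence
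\begin{equation}\label{4.4}
pq\le e^{CK}\rho .
\end{equation}

From now on we work at an arbitrary level $s\in[h',h+\Delta]$, and set
\[
f=1\{0\lr B(0,n)^c\},\qquad I_x=I_x(f),\qquad I=I(f)=-\frac d{ds}\pi(n,s).
\]
Note that $\rho^2\le\pi(n,s)\le4\rho$. A box is \emph{pivotal} if $f$ equals $1$ when all its sites are declared open, and $0$ when they are all declared closed. This event depends only on the field outside the box. Let $a(\ell)=\sum_{x\in\IZ^d}\IP[B(x,\ell)\mbox{ is pivotal}]$, a non-decreasing function of $\ell$. By the observation below (\ref{1.6}), $\cR(x,j)$ is independent of the pivotality of $B(x,2j^3)$. So, for $\ell\le m^3$,
\begin{equation}\label{4.5}
\sum_{x\in\IZ^d}\IP[B(x,\ell)\mbox{ is pivotal},\ \cB(x,m)]\le C\sum_{j\ge m}e^{-j^{1/5}}a(2j^3).
\end{equation}

\begin{lemma}\label{lem4.3}
There is a constant $C_4$ such that $a(\ell)\le\ell^{C_4}(I+1)$ for all integers $\ell\ge r_K$.
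\end{lemma}

\begin{proof}
For $\ell\ge\ell_*$ this follows from the trivial bound $a(\ell)\le C(n+\ell)^d$. We treat $r_K\le\ell<\ell_*$ by downward induction. If $B=B(x,\ell)$ is pivotal, then either closing $B$ or opening $B$ changes $f$.

Let $f^-\le f$ be the value of $f$ after closing $B$. Since $n>4\ell^A$, the functions $f^-$ and $f$ agree on the decreasing event that $B$ is not connected to $B(x,2\ell^A)^c$. Its probability is bounded below in (\ref{4.3}).

For $u,v\in B$, let $f^{u,v}\ge f$ be the indicator of the event that $f=1$, or that there are paths in $B(0,n+1)$ from $0$ to $u$ and from $v$ to $S_{n+1}$ which are open except possibly at $u$ and $v$. This increasing function agrees with $f$ on the event in (\ref{1.10}). If opening $B$ changes $f$, then $f^{u,v}\ne f$ for some $u,v$: take the first and the last point in $B$ of a connecting path.

We apply Lemma \ref{lem1.2}, with a fixed power of $\ell$ in place of $\ell$, to $F=f$ and to each of these functions $F'$. We then sum over $u,v$ and $x$. With (\ref{4.5}) we obtain
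\[
a(\ell)\le\ell^CI+C\sum_{j\ge\ell}e^{-j^{1/5}}a(2j^3).
\]
By the induction hypothesis the last term is at most $I+1$, when $\rho$ is small. The claim follows for $C_4$ large enough.
\end{proof}

We now apply the inequality of \cite{OSSS}, in the following form. Let $f$ be a $\{0,1\}$-valued function of finitely many independent variables $X_i$, and consider a randomized decision tree that determines $f$. Then $\Var(f)\le\sum_i\IP[X_i\mbox{ is read}]\,{\rm Inf}(X_i)$, where ${\rm Inf}(X_i)$ is the probability that resampling $X_i$ changes $f$.

Let $\ell=r^2$, and let $m=4^J$ be the largest power of $4$ not exceeding $r/10$. Fix $v\in\IZ^d$. Our variables are $X_\infty$, the restriction of $\varphi^{\ge m}$ to $B(0,n+1)$, and for $x\in v+\ell\IZ^d$ the collection $X_x$ of the $Z_{i,z}$ with $i<m$ and position in $x+[0,\ell)^d$. The tree picks $j$ uniformly in $\{1,\dots,n\}$ and explores the open clusters of $S_j$ in $B(0,n+1)$, reading the variables needed to evaluate the field at the sites it visits. If it reads $X_x$, then $x$ is within distance $R_*$ of $S_j$, or $B(x,3\ell)\lr B(x,R_*)^c$. This has probability at most $q$. By Lemma \ref{lem1.1} and (\ref{1.4}), ${\rm Inf}(X_\infty)\le Cm^{-1/4}I\le\rho I$. Averaging over $v$, we find that
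\begin{equation}\label{4.6}
\tfrac12\,\pi(n,s)\le\Var(f)\le q\,\ell^{-d}\sum_{x\in\IZ^d}{\rm Inf}(X_x)+\rho I .
\end{equation}

It remains to bound ${\rm Inf}(X_x)$, and this is where Theorem \ref{theo2.1} enters. Let $\Lambda=B(x,2\ell)$, and let $\IB$ be the set of blocks of scale smaller than $J$ with support in $\Lambda$. Let $\cG$ be generated by all the variables in (\ref{1.3}) except the $Z_{0,y}$, $y\in\Lambda$, and the $Z_b$, $b\in\IB$. None of the variables in $X_x$ enters $\cG$, and so
\[
{\rm Inf}(X_x)\le2\,\IE[\Var(f|\cG)].
\]
Given $\cG$, the field is fixed outside $\Lambda$ and has the form (\ref{2.1}) on $\Lambda$. The conditional variance vanishes unless $\Lambda$ is pivotal. Since $n>4\ell$, no path from $0$ to $B(0,n)^c$ is contained in $\Lambda$. So, given $\cG$, we determine $f$ by reading the sites of $x+S_{2\ell}$ and exploring their open clusters in $\Lambda$.

Suppose that this exploration reads a site $y\in B(x,2\ell-2r)$. Then $y'\lr B(y',r)^c$ for some neighbor $y'$ of $y$. The restriction of $\varphi^{<m}$ to $B(y',r+1)$ is independent of $\cG$. Outside the event $\cB(x,m)\in\cG$ we have $|\varphi^{\ge m}|\le\rho/2$ on $\Lambda$, so the connection also holds for $\varphi^{<m}$ at level $s-\rho/2$. Using (\ref{1.7}) once more to return to $\varphi$, we find that outside $\cB(x,m)$,
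\[
\IP[y\mbox{ is read}\,|\,\cG]\le2d\,\big(\pi(r,s-\rho)+\IP[\cB(x,m)]\big)\le2d\,p .
\]
Hence $\overline\delta_y\le2dp$ for $y\in\Lambda'=B(x,2\ell-3r)$. We apply Theorem \ref{theo2.1} conditionally on $\cG$, with $L=C_5\log r_K\ge J$ for a large constant $C_5$. The conditional influences have mean $I_y$, and so
\begin{align*}
{\rm Inf}(X_x)\le{}&CL^4\Big(p^{1/\beta_d}\sum_{y\in\Lambda'}I_y+\sum_{y\in\Lambda\setminus\Lambda'}I_y\Big)\\
&+r_K^Ce^{-L}\,\IP[\Lambda\mbox{ is pivotal}]+\IP[\Lambda\mbox{ is pivotal},\ \cB(x,m)].
\end{align*}

We sum this over $x$. We have $\ell^{-d}|\Lambda\setminus\Lambda'|\le C/r\le p^{1/\beta_d}$. By Lemma \ref{lem4.3} and (\ref{4.5}), the second line contributes at most
\[
\Big(r_K^{C+C_4}e^{-L}+C\sum_{j\ge m}e^{-j^{1/5}}(2j^3r_K)^{C_4}\Big)(I+1)\le\rho^3(I+1).
\]
Here we chose $C_5$ large, and used $m\ge\rho^{-20}/40$ and $\log r_K\le e^{CK}$. Coming back to (\ref{4.6}), we obtain
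\[
\tfrac12\,\pi(n,s)\le C\big(L^4qp^{1/\beta_d}+\rho\big)I+C\rho^3 .
\]
Now $L\le e^{CK}$ and $qp^{1/\beta_d}\le2(pq)^{1/\beta_d}$. With (\ref{4.4}) and $\pi(n,s)\ge\rho^2$, this shows that
\begin{equation}\label{4.7}
-\frac d{ds}\log\pi(n,s)\ge e^{-CK}\rho^{-1/\beta_d},\quad\mbox{for all }s\in[h',h+\Delta].
\end{equation}
This interval has length at least $\Delta/2$. For $C_3$ large, integrating (\ref{4.7}) gives $\pi(n,h+\Delta)<\rho^2$, which is a contradiction. \hfill$\square$

\bigskip
\noindent{\it Proof of Theorem \ref{theo4.1}:} Let $h=h_*-\ve$ and $\rho=\theta(h)>0$. We can assume that $\rho$ is smaller than a constant. Iterating (\ref{4.2}) shows that $\theta$ vanishes at $h+\sum_{i\ge0}\Delta(\rho^{2^i})$. Hence
\[
\ve\le\sum_{i\ge0}\Delta(\rho^{2^i})\le2\Delta(\rho)\le\rho^{1/(2\beta_d)}.
\]
Thus $\log(1/\rho)\le2\beta_d\log(1/\ve)$, and (\ref{4.1}) follows from $\ve\le2\Delta(\rho)$. \hfill$\square$

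\subsection*{The size of critical and subcritical clusters}

We transfer (\ref{4.1}) to levels above $h_*$ by a change of measure, an idea that goes back to Newman \cite{New}. For its relative entropy form we refer to \cite{DM}. For a finite set $S$, let $e_S$ be its equilibrium measure and $\capa(S)\le|S|$ its capacity. The next corollary implies (\ref{0.3}), since $\cC^{h_*+\ve}\subseteq\cC^{h_*}$.

\begin{corollary}\label{cor4.4}
For $d\ge3$ and $0<\ve\le1$,
\begin{equation}\label{4.8}
\IE\big[\capa(\cC^{h_*+\ve})\wedge\ve^{-2}\big]\ge\ve^{\beta_d-2}\exp\big\{-C\sqrt{\log(2/\ve)}\big\}.
\end{equation}
\end{corollary}

\begin{proof}
Let $X$ be the variable under the expectation, so that $\IE[X]\ge c$. We explore the cluster of the origin at level $h_*+\ve$, revealing the value of the field at one site at a time. We stop when the cluster is exhausted, or when the open sites found have capacity at least $\ve^{-2}$, and we call this second outcome $E$. The number of steps is bounded, because $\capa(S)\ge c|S|^{1-2/d}$. By subadditivity, the final revealed set $S$ satisfies $\capa(S)\le C(X+1)$.

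Let $P$ and $P'$ be the laws of this exploration for the fields $\varphi$ and $\varphi+2\ve$. Then $dP'/dP=\exp\{2\ve\langle e_S,\varphi\rangle-2\ve^2\capa(S)\}$. For deterministic sets $S'\subseteq S''$, the variable $\langle e_{S''}-e_{S'},\varphi\rangle$ is independent of the restriction of $\varphi$ to $S'$. So $\langle e_S,\varphi\rangle$ is the final value of a centered martingale, and the relative entropy of $P$ with respect to $P'$ equals $2\ve^2\IE[\capa(S)]\le C\ve^2\IE[X]$. This entropy is at least $(\sqrt{P'[E]}-\sqrt{P[E]})^2$. Since $P'[E]\ge\theta(h_*-\ve)$ and $P[E]\le\ve^2\IE[X]$, we get $\theta(h_*-\ve)\le C\ve^2\IE[X]$. We conclude with (\ref{4.1}).
\end{proof}

\subsection*{The case of a large excess}

We finally come back to the variational problem (\ref{0.4}). Below, constants may also depend on $h$.

\begin{theorem}\label{theo4.5}
Let $d\ge5$ and $h<h_*$, and let $D'$ be a compact subset of the interior of $D$. There exists $\nu_1<1$ such that for all $\nu\in[\nu_1,1)$, every minimizer $\xi$ in (\ref{0.4}) satisfies $h+\xi=h_*$ a.e.\ on $D'$.
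\end{theorem}

\begin{proof}
The argument is a variant of the non-degeneracy estimates for free boundary problems, see \cite{AP}. Write $\cE(\xi)=\int|\nabla\xi|^2dz$ and $H=h_*-h$, and let $F(w)=1-\overline\theta_0(h_*-w)$ for $w\in[0,H]$. The function $F$ is non-decreasing, with $F(0)=0$ and $F(w)\ge\theta(h_*-w/2)$ for $w>0$. Since $\beta_d\le4/3$, Theorem \ref{theo4.1} gives
\begin{equation}\label{4.9}
cw^{3/2}\le F(w)\le1 .
\end{equation}

Let $\xi$ be a minimizer and $w=H-\xi$. The function $\xi\wedge H$ is admissible, so $\xi\le H$ a.e. Adding a non-negative test function to $\xi$ preserves admissibility, so $w$ is subharmonic. The constraint reads
\begin{equation}\label{4.10}
\int_DF(w)\,dz\le2^d(1-\nu).
\end{equation}
For $\nu$ close to $1$, (\ref{4.9}) and (\ref{4.10}) force $\xi\ge H/2$ on half of $D$. Then $\cE(\xi)\ge c$, by the Sobolev inequality.

As $F$ is not known to be differentiable, we use a dilation in place of a Lagrange multiplier. Let $\widetilde\xi\in D^1(\IR^d)$ satisfy $\xi\le\widetilde\xi\le H$, and put $\widetilde w=H-\widetilde\xi$. Define $\lambda\ge1$ by
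\[
2^d(\lambda^d-1)=\int_D\big(F(w)-F(\widetilde w)\big)\,dz,
\]
so that $\lambda^d\le2$. The function $\widetilde\xi(\lambda\,\cdot)$ is admissible, because
\[
\int_DF(\widetilde w(\lambda z))\,dz\le\int_DF(\widetilde w)\,dz+|\lambda D\setminus D|=\int_DF(w)\,dz .
\]
Hence $\lambda^{2-d}\cE(\widetilde\xi)\ge\cE(\xi)\ge c$, which yields
\begin{equation}\label{4.11}
\int_D\big(F(w)-F(\widetilde w)\big)\,dz\le C\big(\cE(\widetilde\xi)-\cE(\xi)\big).
\end{equation}

Let $D_a=[-1+a,1-a]^d$, and let $M(a)$ be the essential supremum of $w$ on $D_a$. Consider $a\ge0$ and $t>0$ with $a+2t<1$. Subharmonicity, Jensen's inequality and (\ref{4.9}) give
\begin{equation}\label{4.12}
M(a+t)^{3/2}\le Ct^{-d}\int_{D_a}F(w)\,dz .
\end{equation}
Take a Lipschitz function $\chi$ with values in $[0,1]$, equal to $0$ on $D_{a+t}$ and to $1$ near $\partial D_a$, with $|\nabla\chi|\le2/t$. Let $\widetilde w=\min\{w,M(a)\chi\}$ on $D_a$, and $\widetilde w=w$ elsewhere. This raises the energy by at most $CM(a)^2t^{-2}$, and $\widetilde w$ vanishes on $D_{a+t}$. By (\ref{4.11}), $\int_{D_{a+t}}F(w)\,dz\le CM(a)^2t^{-2}$. Using (\ref{4.12}) with $a+t$ in place of $a$, we obtain
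\begin{equation}\label{4.13}
M(a+2t)^{3/2}\le Ct^{-d-2}M(a)^2 .
\end{equation}

Now fix $a\in(0,\frac14)$ with $D'\subseteq D_{2a}$, and let $M_k=M((2-2^{-k})a)$. By (\ref{4.13}), $M_{k+1}\le B^{k+1}M_k^{4/3}$ for some $B\ge2$ depending only on $d,h,a$. By (\ref{4.10}) and (\ref{4.12}), $M_0\le B^{-12}$ when $\nu$ is close enough to $1$. Then $M_k\le B^{-12-3k}$ for all $k$, by induction. Hence $w=0$ a.e.\ on $D_{2a}$.
\end{proof}

\begin{remark}\label{rem4.6}\rm
1) Does (\ref{4.1}) hold for the vacant set of random interlacements? The proof of Theorem \ref{theo4.5} uses the model only through (\ref{4.9}), where $3/2$ can be replaced by any exponent in $[1,2)$. It would thus settle the question of \cite{Szni21} for $d\ge5$. What is missing is a substitute for (\ref{1.3}), for which no analogue is known, see \cite{DGRST}.

\medskip\noindent
2) One has $\beta_4=2$ and $\beta_3=4$, so (\ref{4.1}) does not produce droplets when $d=3,4$. The prediction $\beta=1$ of \cite{CDPR} suggests that they form in these dimensions as well.

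\medskip\noindent
3) Theorem \ref{theo4.5} is a statement about the minimizers in (\ref{0.4}). For the free field, the identification of $\overline J_{h,\nu}$ with the exponential rate of decay for an excess of disconnected points is put forward in \cite{Szni23} as the expected counterpart of the result for interlacements. We neither prove nor use it.

\medskip\noindent
4) Can the exponential factor in (\ref{4.1}) be replaced by a constant when $d\ge7$? It comes from the pigeonhole argument leading to (\ref{4.4}), whereas Theorem \ref{theo2.1} loses only logarithms.\hfill$\square$
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AB} M.~Aizenman and D.J.~Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108, 1987.

\bibitem{AKN} M.~Aizenman, H.~Kesten, and C.M.~Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} 111, 1987.

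\bibitem{AN} M.~Aizenman and C.M.~Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36, 1984.

\bibitem{AP} H.W.~Alt and D.~Phillips. A free boundary problem for semilinear elliptic equations. \emph{J. Reine Angew. Math.} 368, 1986.

\bibitem{BT} I.~Benjamini and V.~Tassion. Homogenization via sprinkling. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53, 2017.

\bibitem{BLM} J.~Bricmont, J.L.~Lebowitz, and C.~Maes. Percolation in strongly correlated systems: the massless Gaussian field. \emph{J. Stat. Phys.} 48, 1987.

\bibitem{Cerf} R.~Cerf. A lower bound on the two-arms exponent for critical percolation on the lattice. \emph{Ann. Probab.} 43, 2015.

\bibitem{CDPR} C.~Chalhoub, A.~Drewitz, A.~Pr\'evost, and P.-F.~Rodriguez. Universality classes for percolation models with long-range correlations. Preprint, 2024.

\bibitem{CC} J.T.~Chayes and L.~Chayes. Inequality for the infinite-cluster density in Bernoulli percolation. \emph{Phys. Rev. Lett.} 56, 1986.

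\bibitem{DM} V.~Dewan and S.~Muirhead. Upper bounds on the one-arm exponent for dependent percolation models. \emph{Probab. Theory Relat. Fields} 185, 2023.

\bibitem{DW} J.~Ding and M.~Wirth. Percolation for level-sets of Gaussian free fields on metric graphs. \emph{Ann. Probab.} 48, 2020.

\bibitem{DPR} A.~Drewitz, A.~Pr\'evost, and P.-F.~Rodriguez. Critical exponents for a percolation model on transient graphs. \emph{Invent. Math.} 232, 2023.

\bibitem{DGRS} H.~Duminil-Copin, S.~Goswami, P.-F.~Rodriguez, and F.~Severo. Equality of critical parameters for percolation of Gaussian free field level sets. \emph{Duke Math. J.} 172, 2023.

\bibitem{DGRST} H.~Duminil-Copin, S.~Goswami, P.-F.~Rodriguez, F.~Severo, and A.~Teixeira. Phase transition for the vacant set of random walk and random interlacements. arXiv:2308.07919.

\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi, and V.~Tassion. Sharp phase transition for the random-cluster and Potts models via decision trees. \emph{Ann. of Math.} 189, 2019.

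\bibitem{Gou} J.-B.~Gou\'er\'e. Subcritical regimes in the Poisson Boolean model of continuum percolation. \emph{Ann. Probab.} 36, 2008.

\bibitem{Led} M.~Ledoux. \emph{The concentration of measure phenomenon}. American Mathematical Society, 2001.

\bibitem{LL} E.H.~Lieb and M.~Loss. \emph{Analysis}. American Mathematical Society, second edition, 2001.

\bibitem{Muir} S.~Muirhead. Percolation of strongly correlated Gaussian fields II. Sharpness of the phase transition. arXiv:2206.10724.

\bibitem{New} C.M.~Newman. Some critical exponent inequalities for percolation. \emph{J. Stat. Phys.} 45, 1986.

\bibitem{OSSS} R.~O'Donnell, M.~Saks, O.~Schramm, and R.A.~Servedio. Every decision tree has an influential variable. \emph{Proc. 46th IEEE Symposium on Foundations of Computer Science}, 2005.

\bibitem{Pis} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.

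\bibitem{RS} P.-F.~Rodriguez and A.-S.~Sznitman. Phase transition and level-set percolation for the Gaussian free field. \emph{Comm. Math. Phys.} 320, 2013.

\bibitem{Szni21} A.-S.~Sznitman. Excess deviations for points disconnected by random interlacements. \emph{Probab. Math. Phys.} 2, 2021. arXiv:2009.00601.

\bibitem{Szni23} A.-S.~Sznitman. On the cost of the bubble set for random interlacements. \emph{Invent. Math.} 233, 2023. arXiv:2105.12110.

\end{thebibliography}

\end{document}
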